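\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}

\newcommand{\qed}{\hspace*{\fill}$\rule{1ex}{1.4ex}$\medskip}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\dd}{\,{\rm d}}

\title{A short proof of disorder relevance for the\\ random walk pinning model in dimension $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the random walk pinning model, a random walk $X$ with jump rate $1$ is rewarded for the time it spends on a frozen random walk $Y$ with jump rate $\rho>0$. Birkner and Sun proved that on $\Z^3$ the quenched critical point exceeds the annealed one, by at least $e^{-C(\zeta)/\rho^\zeta}$ for every $\zeta>2$ and $\rho\leq 1$. We give a short proof under the same hypotheses, which also extends the bound to every $\zeta>1$. It rests on one identity: if the jump rate of $Y$ is changed in a predictable way, then $X-Y$ remains a time-changed random walk, so its local time in the new clock is still exponential. The identity is applied backward in time to locate the likely collision times, and then forward in time to penalize them. No variance computation and no renewal theorem is needed.
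\end{abstract}

\section{Model and result}

Let $q$ be an irreducible symmetric probability kernel on $\Z^3$ with finite second moments. Take independent continuous time random walks $X$ and $Y$, started at the origin, with step distribution $q$ and with jump rates $1$ and $\rho>0$. In the {\it random walk pinning model} (RWPM), the path of $Y$ is frozen and serves as the disorder, while the law of $X$ is reweighted by the exponential of the collision local time. The {\it quenched partition function} at inverse temperature $\beta$ is
\[
Z^\beta_{t,Y}=\E^X\big[e^{\beta L_t(X,Y)}\big],\qquad L_t(X,Y)=\int_0^t 1_{\{X_s=Y_s\}}\dd s .
\]
Write $\P$ and $\E$ for probability and expectation with respect to $Y$. The quenched and annealed free energies
\[
F(\beta,\rho)=\lim_{t\to\infty}\frac1t\log Z^\beta_{t,Y},\qquad
F_{\rm ann}(\beta,\rho)=\lim_{t\to\infty}\frac1t\log \E\big[Z^\beta_{t,Y}\big]
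\]
exist, the first one almost surely, and are non-random \cite{BS10,BS11}. Let $\beta_c(\rho)$ and $\beta_c^{\rm ann}(\rho)$ be the thresholds above which they are positive, and put
\[
\beta_c^*(\rho)=\sup\Big\{\beta\in\R:\ \sup_{t>0}Z^\beta_{t,Y}<\infty\ \ \P\mbox{-a.s.}\Big\}.
\]
A bounded partition function cannot have positive free energy, so $\beta_c^*\leq\beta_c$. The disorder is called {\it relevant} if $\beta_c>\beta_c^{\rm ann}$.

For simple random walks on $\Z^d$, the two critical points agree when $d\leq 2$ and differ when $d\geq4$ \cite{BS10}; see also \cite{BGdH11} for $d\geq5$. Dimension $3$ is marginal. There relevance was proved by Birkner and Sun \cite{BS11} in the setting above, and by Berger and Toninelli \cite{BT10} in discrete time. More recently, Berger and Lacoin \cite{BL25b} treated the marginal case for one-dimensional walks with unimodal heavy-tailed steps, using a statistic that weights the jumps of $Y$ by their size. We prove the following.

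\begin{teo}{\bf [Shift of the critical point]}\label{T:main}\\
For every $\rho>0$ we have $\beta_c(\rho)\geq\beta_c^*(\rho)>\beta_c^{\rm ann}(\rho)$. Moreover, there is $C=C(q)<\infty$ such that for all $\rho\in(0,1]$,
\begin{equation}\label{shift}
\beta_c^*(\rho)-\beta_c^{\rm ann}(\rho)\geq \exp\Big\{-\frac{C}{\rho}\log\frac2\rho\Big\}.
\end{equation}
\end{teo}
{\bf Remark.} For each $\zeta>1$, the right side of (\ref{shift}) is at least $e^{-C(\zeta)\rho^{-\zeta}}$. Theorem~\ref{T:main} therefore contains Theorems 1.1 and 1.2 of \cite{BS11}, which give this bound for $\zeta>2$. We do not claim that (\ref{shift}) is sharp. For the simple random walk and small $\rho$, an upper bound $e^{-c/\sqrt\rho}$ on the shift is proved in \cite{BL25a}.
\medskip

The frame of the proof is the usual one: fractional moments \cite{DGLT09}, coarse graining \cite{T09,GLT10}, and a rare event that carries most of the annealed partition function \cite{L10,GLT11}. In \cite{BS11} and \cite{BT10} this event is defined by a two-body functional of $Y$, whose mean and variance must be estimated under a tilted law. The coarse graining in both papers also uses a local renewal theorem. We need neither step. Our event comes from raising the jump rate of $Y$, but only at times that $Y$ selects from its own past, and the effect of this change is given by an exact identity (Lemma~\ref{L:id}). Our coarse graining cuts the renewal configuration only at its long gaps, so that first moment bounds suffice.

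Several ingredients have precedents. A constant increase of the jump rate is the change of measure used for $d\geq4$ in \cite{BS10}. That $Y$ jumps less under the size-biased law is a central observation of \cite{BL25b}, and our Lemma~\ref{L:quiet} is related to the polynomial decay of the normalized pinned partition function shown there for stable walks. The weight $u^{-1/2}$ in (\ref{h}) is the kernel of the quadratic forms in \cite{GLT10,BT10}. Long and short excursions are separated in \cite{AZ09}. Finally, building a global event from rare local events along the size-biased path is in the spirit of \cite{JL24}. No result of these papers is used in the proof, whose only outside inputs are textbook facts on point processes.
\medskip

{\bf Outline.} Section~\ref{S:rep} sets up the renewal representation. Section~\ref{S:frac} reduces Theorem~\ref{T:main} to Proposition~\ref{P:key}. Section~\ref{S:speed} introduces the change of measure and states two lemmas, from which the proposition is deduced in Section~\ref{S:key}. The lemmas are proved in Section~\ref{S:lemmas}, and a standard heat kernel bound in Appendix~\ref{S:RW}.
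\medskip

{\bf Notation.} We fix $\rho_0\geq1$ and assume $\rho\in(0,\rho_0]$. The letters $c$ and $C$ stand for positive constants that depend only on $q$ and $\rho_0$ and may differ between occurrences. We write $r=\rho/(1+\rho)$.

\section{Renewal representation and size-biased laws}\label{S:rep}

It is convenient to define $Y$ at all real times. Let $N\subset\R$ be a Poisson process of rate $\rho$ whose points carry i.i.d.\ marks with law $q$. Set $Y_0=0$, and let $Y_t-Y_s$ be the sum of the marks in $(s,t]$. We regard $N$ as part of the disorder $Y$.

Let $p_t(\cdot)$ be the law of $X_t$ and let $G=\int_0^\infty p_t(0)\dd t$. For $s<t$ put
\[
\kappa(s,t)=\frac{1+\rho}{G}\,p_{t-s}(Y_t-Y_s),\qquad
K(t-s)=\E[\kappa(s,t)]=\frac{1+\rho}{G}\,p_{(1+\rho)(t-s)}(0).
\]
Then $K$ is a probability density on $(0,\infty)$. By Lemma~\ref{L:heat}, $K(t)$ is comparable to $(1+t)^{-3/2}$, and for all $s<t$ and $u\geq1$,
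\begin{equation}\label{bounds}
\kappa(s,t)\leq \frac{C}{(1+t-s)^{3/2}},\qquad
\int_u^\infty K(t)\dd t\geq\frac{c}{\sqrt u},\qquad
\int_0^\infty (t\wedge u)K(t)\dd t\leq C\sqrt u .
\end{equation}

Let $\beta>0$ and $z=\beta G/(1+\rho)$. As in \cite{BGdH11,BS10}, expanding the exponential and using the Markov property of $X$ gives
\begin{equation}\label{Z}
Z:=\sup_{t>0}Z^\beta_{t,Y}=1+\sum_{m\geq1}z^m\int_{0=s_0<s_1<\cdots<s_m}\ \prod_{i=1}^m\kappa(s_{i-1},s_i)\dd s_1\cdots\dd s_m .
\end{equation}
The same formula with the restriction $s_m\leq t$ gives $Z^\beta_{t,Y}$. For fixed $s_0<\cdots<s_m$, the factors $\kappa(s_{i-1},s_i)$ are independent. Hence $\E[Z]<\infty$ if $z<1$. If $z>1$, then $\E[Z^\beta_{mt,Y}]\geq(z\int_0^tK)^m$ grows exponentially in $m$ once $t$ is large. Thus $\beta_c^{\rm ann}=(1+\rho)/G$ and $z=\beta/\beta_c^{\rm ann}$.

For $a\geq0$ and an integer $m\geq0$, define the {\it size-biased law} $\bP_{a,m}$ of a pair $(\sigma,Y)$, where $\sigma=(\sigma_0,\ldots,\sigma_m)$, by
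\begin{equation}\label{sb}
\bE_{a,m}\big[f(\sigma,Y)\big]=\int_{a=s_0<s_1<\cdots<s_m}\E\Big[f(s,Y)\prod_{i=1}^m\kappa(s_{i-1},s_i)\Big]\dd s_1\cdots\dd s_m .
\end{equation}
This is a probability measure. Under it, $\sigma_0=a$ and the {\it gaps} $\sigma_i-\sigma_{i-1}$ are i.i.d.\ with density $K$.

\section{Fractional moments and coarse graining}\label{S:frac}

The proof has a single free parameter $\eta\in(0,\frac12]$, which will be a small constant. It determines
\begin{equation}\label{par}
\lambda=\frac{\eta}{64(1+\rho)},\qquad \delta=r\eta^5,\qquad L=\delta^{-1/(\rho\lambda^2)} .
\end{equation}
Since $\rho\lambda^2\leq\frac12$, we have $L\geq\eta^{-8}$. The constants $c$ and $C$ never depend on $\eta$.

The key fact is that order $\sqrt L$ renewals leave a visible trace on the disorder, wherever they start.

\begin{prop}\label{P:key}
For every $T>0$ there is an event $A_T$, determined by $N$, such that
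\[
\P(A_T)\leq C\eta\,\frac TL
\qquad\mbox{and}\qquad
\bP_{a,m}\big(A_T^c\cap\{\sigma_m\leq T\}\big)\leq C\eta
\quad\mbox{for all }a\geq0,\ m\geq\eta\sqrt L .
\]
\end{prop}

\noindent
{\bf Proof of Theorem~\ref{T:main}.} Take $z=e^{b/(4\sqrt L)}$, where $b\in(0,1]$ is a constant chosen in Step 2. We show that $\E[Z^{3/4}]<\infty$ when $\eta$ is small.
\smallskip

{\it Step 1: cutting at long gaps.} Let $\Lambda_i=[iL,(i+1)L)$. For integers $0\leq i\leq j$, set
\[
V_{i,j}=L^{-3/2}\sum_{m\geq0}z^m\int\prod_{l=1}^m\kappa(s_{l-1},s_l)\dd s_0\cdots\dd s_m ,
\]
where the integral is over $s_0<\cdots<s_m$ with $s_0\in\Lambda_i$, $s_m\in\Lambda_j$, and all gaps at most $L$. This variable depends only on the marked points in $\Lambda_i\cup\cdots\cup\Lambda_j$. It has the same law as $V_{j-i}$, where $V_n:=V_{0,n}$.

In (\ref{Z}), cut the sequence $s_1<\cdots<s_m$ at each gap longer than $L$. This produces $k\geq1$ clusters. Say the $l$-th cluster starts in $\Lambda_{i_l}$ and ends in $\Lambda_{j_l}$, and put $j_0=-1$. Then $j_{l-1}<i_l\leq j_l$ for all $l$. For $l\geq2$, the gap before the $l$-th cluster is at least
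\[
\max\{1,\,i_l-j_{l-1}-1\}\,L\geq\tfrac12(i_l-j_{l-1})L ,
\]
and for the first cluster we have $1+s_1\geq i_1-j_0$. Bounding the factors $z\kappa$ of these $k$ gaps by (\ref{bounds}), we obtain
\[
Z\leq1+L^{3/2}\sum_{k\geq1}\ \sum_{0\leq i_1\leq j_1<\cdots<i_k\leq j_k}\ \prod_{l=1}^k\frac{C\,V_{i_l,j_l}}{(i_l-j_{l-1})^{3/2}} .
\]
The factors in each product are independent. Since $(\sum x_i)^{3/4}\leq\sum x_i^{3/4}$ for $x_i\geq0$, and $\sum_{n\geq1} n^{-9/8}<\infty$, it follows that
\begin{equation}\label{geom}
\E[Z^{3/4}]\leq1+L^{9/8}\sum_{k\geq1}\Big(C\sum_{n\geq0}\E\big[V_n^{3/4}\big]\Big)^k .
\end{equation}

{\it Step 2: one cluster.} By (\ref{bounds}) and the inequality $e^x\leq1+2x$ on $[0,1]$,
\[
\int_0^Le^{bt/L}K(t)\dd t\leq1-\frac c{\sqrt L}+\frac{Cb}{\sqrt L}\leq e^{-b/\sqrt L},
\]
provided $b=b(q,\rho_0)$ is small enough. Fix such a $b$. Let $B_n$ be the event that $\sigma_m\in\Lambda_n$ and all gaps of $\sigma$ are at most $L$. If $a\in\Lambda_0$, then $\sigma_m-a\geq(n-1)L$ on $B_n$, so the exponential Markov inequality gives
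\[
\bP_{a,m}(B_n)\leq e^{-b(n-1)}e^{-bm/\sqrt L}.
\]
Put $T=(n+1)L$. For any event $A$ determined by the disorder, (\ref{sb}) and the Cauchy--Schwarz inequality yield
\begin{align*}
\E[V_n1_A]&=L^{-3/2}\int_0^L\sum_{m\geq0}z^m\,\bP_{a,m}(A\cap B_n)\dd a\\
&\leq \frac{Ce^{-bn/2}}{\sqrt L}\sum_{m\geq0}e^{-bm/(4\sqrt L)}\,\sup_{a\geq0}\bP_{a,m}\big(A\cap\{\sigma_m\leq T\}\big)^{1/2}.
\end{align*}
Taking $A$ to be the whole space gives $\E[V_n]\leq Ce^{-bn/2}$. Next take $A=A_T^c$. There are at most $2\eta\sqrt L$ terms with $m<\eta\sqrt L$, and Proposition~\ref{P:key} applies to all the others. Hence $\E[V_n1_{A_T^c}]\leq C\sqrt\eta\,e^{-bn/2}$. By H\"older's inequality,
\[
\E\big[V_n^{3/4}\big]\leq\E[V_n1_{A_T^c}]^{3/4}+\E[V_n]^{3/4}\,\P(A_T)^{1/4}\leq C\eta^{1/4}(n+1)^{1/4}e^{-3bn/8}.
\]

{\it Step 3: conclusion.} By Step 2, the ratio of the geometric series in (\ref{geom}) is at most $C\eta^{1/4}$. Fix $\eta=\eta(q,\rho_0)$ so that this is less than $1$. Then $Z<\infty$ almost surely, and so
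\[
\beta_c^*-\beta_c^{\rm ann}\geq(z-1)\beta_c^{\rm ann}\geq\frac{b}{4G\sqrt L}>0 .
\]
As $\rho_0$ is arbitrary, this proves the first assertion. For $\rho_0=1$, (\ref{par}) gives $\log L\leq C\rho^{-1}\log(2/\rho)$, and (\ref{shift}) follows.
\qed

\section{Speeding up the disorder at quiet times}\label{S:speed}

Let $g=(g_t)$ be a bounded non-negative process that vanishes outside some deterministic interval $(0,T]$ and is predictable for the filtration generated by $N\cap(-\infty,t]$. Define
\[
D(g)=\exp\Big\{-\rho\int_0^\infty g_t\dd t\Big\}\prod_{t\in N}(1+g_t).
\]
By the Girsanov theorem for point processes \cite[Chap.~VI]{B81}, we have $\E[D(g)]=1$, and under the measure $D(g)\dd\P$ the process $N$ has intensity $\rho(1+g_t)$. The first lemma says that this change of measure costs each renewal $\sigma_i$ exactly a factor $1+rg_{\sigma_i}$.

\begin{lem}{\bf [Speed-up identity]}\label{L:id}
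For every such $g$, every $a\geq0$ and every $m\geq1$,
\[
\bE_{a,m}\Big[D(g)\prod_{i=1}^m(1+rg_{\sigma_i})\Big]=1 .
\]
\end{lem}

To see how this will be used, suppose that $g$ equals a constant $\theta$ on $(0,L]$. To penalize $\sqrt L$ renewals we need $r\theta\gg L^{-1/2}$, and then the relative entropy of the change of measure, of order $\rho\theta^2L\gg1/\rho$, is too large. However, it is enough to speed up $Y$ on a predictable set that contains most of the renewals. If this set has density $\delta\ll\rho$, the entropy becomes small.

We use the times before which $Y$ has made unusually few jumps. Let
\begin{equation}\label{h}
h(u)=\lambda\min\{1,u^{-1/2}\}\,1_{\{0<u\leq L\}},
\end{equation}
and call $t\in\R$ {\it quiet} if
\begin{equation}\label{quiet}
\exp\Big\{-\rho\int_0^L h(u)\dd u\Big\}\prod_{s\in N}\big(1+h(t-s)\big)\leq\delta^3 .
\end{equation}
The left side is $D(h)$ evaluated on the reflected configuration $t-N$. As a process in $t$ it is adapted and left-continuous, so the set of quiet times is predictable.

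\begin{lem}{\bf [Quiet times are rare, but renewals are quiet]}\label{L:quiet}
\begin{itemize}
\item[\rm(i)] $\P(t\mbox{ is quiet})\leq\delta$ for every $t$.
\item[\rm(ii)] $\bP_{a,m}(\sigma_j\mbox{ is not quiet})\leq C\eta$ whenever $a\geq0$ and $L^{1/4}\leq j\leq m$.
\end{itemize}
\end{lem}

\section{Proof of Proposition \ref{P:key}}\label{S:key}

Set
\[
\theta=\frac1{r\eta^2\sqrt L},\qquad g_t=\theta\,1_{\{0<t\leq T,\ t\ {\rm is\ quiet}\}},\qquad D=D(g),\qquad A_T=\{D\leq\tfrac12\}.
\]
Since $g$ is predictable, $\E[\sum_{t\in N}\log(1+g_t)]=\rho\,\E[\int\log(1+g_t)\dd t]$. Together with $\E[D]=1$ and Lemma~\ref{L:quiet}(i), this gives
\[
\E[D-1-\log D]=\rho\big(\theta-\log(1+\theta)\big)\int_0^T\P(t\mbox{ is quiet})\dd t\leq\frac{\rho\theta^2\delta T}2=\frac{(1+\rho)\eta T}{2L}.
\]
The function $x-1-\log x$ is non-negative, and it exceeds $\frac16$ for $x\leq\frac12$. Therefore $\P(A_T)\leq C\eta T/L$.

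Now let $m\geq\eta\sqrt L$, and let $M$ be the number of quiet times among $\sigma_1,\ldots,\sigma_m$. Since $L\geq\eta^{-8}$, we have $L^{1/4}\leq\eta m$. Lemma~\ref{L:quiet}(ii) thus gives $\bE_{a,m}[m-M]\leq L^{1/4}+C\eta m\leq C\eta m$, and so
\[
\bP_{a,m}(M<m/2)\leq C\eta .
\]
On the event $A_T^c\cap\{\sigma_m\leq T\}\cap\{M\geq m/2\}$ we have
\[
D\prod_{i=1}^m(1+rg_{\sigma_i})\geq\frac12(1+r\theta)^M\geq\frac{r\theta m}4\geq\frac1{4\eta}.
\]
By Lemma~\ref{L:id} and Markov's inequality, this event has $\bP_{a,m}$-probability at most $4\eta$. Adding the two bounds completes the proof.
\qed

\section{Proof of Lemmas \ref{L:id} and \ref{L:quiet}}\label{S:lemmas}

We use the time change theorem for point processes \cite[Chap.~II, T16]{B81}: if a simple point process on $(a,\infty)$ has intensity $\nu_t$ and $\int_a^\infty\nu_t\dd t=\infty$ almost surely, then its image under $t\mapsto\int_a^t\nu_s\dd s$ is a Poisson process of rate $1$.
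\medskip

\noindent
{\bf Proof of Lemma~\ref{L:id}.} Let $\Q$ be the law under which the disorder has distribution $D(g)\dd\P$, and $(X_t)_{t\geq a}$ is a rate $1$ walk that starts from $Y_a$ and has increments independent of the disorder. Under $\Q$, the jump times of $X$ and $Y$ after time $a$ together form a simple point process with intensity
\[
\nu_t=1+\rho(1+g_t)=(1+\rho)(1+rg_t).
\]
Given $N$ and the jump times of $X$, the successive steps of $X-Y$ are i.i.d.\ with law $q$, because $D(g)$ depends only on $N$ and $q$ is symmetric. So in the clock $\int_a^t\nu_s\dd s$, the process $X-Y$ is a rate $1$ walk with kernel $q$, started at $0$. The total time this walk spends at $0$ is
\[
\ell=\int_a^\infty\nu_t\,1_{\{X_t=Y_t\}}\dd t .
\]
As a geometric sum of i.i.d.\ exponential holding times, $\ell$ is exponential, and its mean is $G$. Hence $\E_\Q[\ell^m]=m!\,G^m$. On the other hand, expanding $\ell^m$ and averaging over $X$ gives
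\[
\frac{\E_\Q[\ell^m]}{m!\,G^m}=\E\Big[D(g)\int_{a=s_0<\cdots<s_m}\ \prod_{i=1}^m(1+rg_{s_i})\,\kappa(s_{i-1},s_i)\dd s_1\cdots\dd s_m\Big].
\]
By (\ref{sb}), this is the expectation in the lemma.
\qed

\noindent
{\bf Proof of Lemma~\ref{L:quiet}(i).} Under $\P$, the set $t-N$ has the same law as $N$, so $\P(t\mbox{ is quiet})=\P(D(h)\leq\delta^3)$. By the exponential formula for Poisson processes and (\ref{par}),
\[
\E\Big[\frac1{D(h)}\Big]=\exp\Big\{\rho\int_0^L\frac{h(u)^2}{1+h(u)}\dd u\Big\}\leq e^{\rho\lambda^2(1+\log L)}\leq L^{2\rho\lambda^2}=\delta^{-2}.
\]
Markov's inequality gives the claim.
\qed

\noindent
{\bf Proof of Lemma~\ref{L:quiet}(ii).} We first reverse time at $\sigma_j$. In (\ref{sb}), whether $s_j$ is quiet depends only on the disorder before $s_j$, so the factors with $i>j$ integrate to $1$. For fixed $s_0<\cdots<s_j$, the reflection $t\mapsto s_j-t$ preserves the law of the marked Poisson process. It turns the left side of (\ref{quiet}) at $t=s_j$ into $D(h)$. It also turns $\prod_{i=1}^j\kappa(s_{i-1},s_i)$ almost surely into $\prod_{i=1}^j\kappa(u_{i-1},u_i)$, where $u_i=s_j-s_{j-i}$. The sequence $u$ starts at $0$ and has the gaps of $s$ in reverse order, so this change of variables preserves Lebesgue measure. Therefore
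\begin{equation}\label{rev}
\bP_{a,m}(\sigma_j\mbox{ is not quiet})=\bP_{0,j}\big(D(h)>\delta^3\big).
\end{equation}

By Lemma~\ref{L:id}, $D(h)$ tends to be small when $\Pi:=\prod_{i=1}^j(1+rh(\sigma_i))$ is large, so we bound $\Pi$ from below. Let $k=\lceil L^{1/4}\rceil\leq j$, and call an index $i\leq k$ {\it good} if $\sigma_i\leq(i/\eta)^2$. For $u\geq1$, (\ref{bounds}) gives
\[
\bP_{0,j}(\sigma_i>u)\leq\frac{\bE_{0,j}[\sigma_i\wedge u]}{u}\leq\frac{i\,\bE_{0,j}[\sigma_1\wedge u]}u\leq\frac{Ci}{\sqrt u}.
\]
Thus each $i\leq k$ fails to be good with probability at most $C\eta$. Apply Markov's inequality to the sum of $1/i$ over the indices that are not good. It shows that, with probability at least $1-C\eta$,
\begin{equation}\label{good}
\sum_{i\ {\rm good}}\frac1i\geq\frac12\sum_{i=1}^k\frac1i\geq\frac18\log L .
\end{equation}
Since $L\geq\eta^{-8}$ and $\eta\leq\frac12$, we have $(k/\eta)^2\leq4\sqrt L/\eta^2\leq L$. So $h(\sigma_i)\geq\lambda\eta/i$ for every good $i$. Using $1+x\geq e^{x/2}$ on $[0,1]$ and $r\eta=64\rho\lambda$, we find that (\ref{good}) implies
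\[
\Pi\geq L^{r\lambda\eta/16}=L^{4\rho\lambda^2}=\delta^{-4}.
\]
Lemma~\ref{L:id} with $g=h$ states that $\bE_{0,j}[D(h)\Pi]=1$. Hence
\[
\bP_{0,j}\big(D(h)>\delta^3\big)\leq\bP_{0,j}\big(\Pi<\delta^{-4}\big)+\bP_{0,j}\big(D(h)\Pi>\delta^{-1}\big)\leq C\eta+\delta\leq C\eta .
\]
In view of (\ref{rev}), this proves (ii).
\qed

\appendix

\section{Random walk estimate}\label{S:RW}

\begin{lem}\label{L:heat}
For all $t\geq0$ and $x\in\Z^3$, we have $p_t(x)\leq p_t(0)$ and
\[
c(1+t)^{-3/2}\leq p_t(0)\leq C(1+t)^{-3/2}.
\]
\end{lem}
{\bf Proof.} Let $\psi(\xi)=\sum_yq(y)(1-\cos\langle\xi,y\rangle)$. By symmetry of $q$ and Fourier inversion,
\[
p_t(x)=\frac1{(2\pi)^3}\int_{[-\pi,\pi]^3}\cos\langle\xi,x\rangle\,e^{-t\psi(\xi)}\dd\xi\leq p_t(0).
\]
It remains to check that $c|\xi|^2\leq\psi(\xi)\leq C|\xi|^2$ on $[-\pi,\pi]^3$. The upper bound holds because $q$ has finite second moments. By irreducibility, the $n$-th unit vector is a finite sum of points $y_l$ in the support of $q$. Hence $|e^{i\xi_n}-1|\leq\sum_l|e^{i\langle\xi,y_l\rangle}-1|\leq C\sqrt{\psi(\xi)}$ for $n=1,2,3$, which gives the lower bound.
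\qed

\end{document}
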